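\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\DAG}{\textsc{dag}}
\newcommand{\any}{\mathord{?}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1:}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{B\"uchi Disambiguation Is Exponentially Cheaper\\ Than Complementation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A B\"uchi automaton is unambiguous if it has at most one accepting run on every word. Every B\"uchi automaton can be disambiguated, and since 2013 the best bound for an automaton with $n$ states has been the $O(n\,(0.76n)^n)$ of Karmarkar, Joglekar, and Chakraborty. Up to a polynomial factor this is the exact cost of complementation, and it has been open whether disambiguation is as expensive.

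We show that it is not. Every $n$-state B\"uchi automaton has an equivalent unambiguous B\"uchi automaton with $2^{O(n/\log n)}(n/(e\ln 2))^n$ states, which is less than $(0.531n)^n$ for large $n$. The construction cuts the run \DAG{} into a few large regions, and selects the accepting run so that either some large set of states needs no analysis or all regions but one can be analyzed in turn. The resulting automaton can also be made deterministic in the limit. If two accepting runs per word are allowed, then $(O(n\log\log n/\log n))^n$ states suffice.
\end{abstract}

\section{Introduction}

Nondeterministic B\"uchi automata \cite{Buc62} are a standard formalism for specifying the infinite behaviors of a system. Some applications cannot use them as they are. In probabilistic verification, for example, a word with several accepting runs must not be counted several times. Determinization removes this difficulty, but requires a richer acceptance condition. A milder restriction is \emph{unambiguity}: every word has at most one accepting run. Markov chains can be checked against unambiguous B\"uchi automata in polynomial time \cite{BKK16}, and these automata recognize all $\omega$-regular languages \cite{Arn83}. The \emph{disambiguation problem} asks how many states are needed to make an $n$-state B\"uchi automaton unambiguous.

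Progress on this problem has followed progress on complementation. The rank-based complementation constructions of \cite{FKV06,Sch09} match, up to a polynomial factor, the lower bound of Yan, who gave $n$-state automata whose complements require $\Omega((0.76n)^n)$ states \cite{Yan08}. K\"ahler and Wilke treated complementation and disambiguation in one framework, and obtained unambiguous automata with $O((3n)^n)$ states \cite{KW08}. Karmarkar, Joglekar, and Chakraborty then used rankings to reach $O(n\,(0.76n)^n)$ \cite{KJC13}. To our knowledge this bound has not been improved; see \cite{LSV23} for a recent account. The best published lower bound we know of is $2^n-1$. L\"oding and Pirogov showed that $3^n$ states suffice if a word may have up to $n$ accepting runs \cite{LP18}.

There is a reason to suspect that the two problems have the same cost. An unambiguous automaton must single out one of the ways in which a word is accepted. The obvious rule is to take the first one in some order. Applying it means verifying that all earlier candidates fail, which is an instance of complementation. When the first successful candidate comes late, this instance involves nearly the whole automaton.

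In this paper we show that disambiguation is nevertheless exponentially cheaper. We construct an unambiguous automaton whose size is, up to a factor $2^{O(n/\log n)}$, the number of ordered partitions of an $n$-element set. For large $n$ this is less than $(0.531n)^n$, and is below the worst-case cost of complementation by a factor of more than $1.43^n$. The result is asymptotic, and we do not prove a matching lower bound.

The constant $0.76$ counts tight rankings, which are sequences of nonempty sets of states interleaved with sets that may be empty. Without the interleaved sets we are left with ordered partitions and the constant $0.53$. In our construction the role of the interleaved sets is played by \emph{marks}, which record recent visits to accepting states. A test for rejection keeps its marks at all times, since it must not overlook a visit. A test for acceptance can discard them and start again later. Several tests for acceptance can therefore take turns, with only one holding marks.

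To exploit this, we cut the run \DAG{} in a canonical way into $O(\log n)$ regions. The word is accepted iff some region contains an accepting path. We write this disjunction as a disjoint union of cases, all but one of which ignore some region. The regions are large enough that ignoring one pays for the marks in all the others. In the remaining case at most one region is tested for rejection, and the other regions take turns.

Several ingredients are known. Ordered partitions in which a state is assigned to the first eligible block go back to Muller and Schupp \cite{MS95} and to the slices of \cite{KW08}. We use them in the form given by Fogarty, Kupferman, Wilke, and Vardi \cite{FKWV13}: as preorders on the levels of the run \DAG{} that are updated from the past, with guesses confined to the level at which some behavior stops. Marks are the breakpoint mechanism of \cite{MH84,Saf88,CY95}. Disjoint covers of a disjunction by conjunctions of literals are interval partitions of the nonempty subsets of a set, which were studied by Bir\'o et al.\ \cite{BHK10}. We prove the elementary fact about them that we need.

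\section{Preliminaries}

A \emph{nondeterministic B\"uchi word automaton} (NBW) $\A=\langle\Sigma,Q,Q^{in},\rho,F\rangle$ has a finite alphabet $\Sigma$, a finite set $Q$ of states, initial states $Q^{in}\subseteq Q$, a transition function $\rho\colon Q\times\Sigma\to 2^Q$, and accepting states $F\subseteq Q$. We extend $\rho$ to sets of states by taking unions. A \emph{run} on $w=\sigma_0\sigma_1\cdots$ is an infinite sequence $q_0,q_1,\ldots$ with $q_0\in Q^{in}$ and $q_{i+1}\in\rho(q_i,\sigma_i)$. It is \emph{accepting} if it visits $F$ infinitely often, and $L(\A)$ is the set of words with an accepting run. The automaton is \emph{$d$-ambiguous} if no word has more than $d$ accepting runs, and \emph{unambiguous} if it is $1$-ambiguous. It is \emph{deterministic in the limit} if each state that can be reached from $F$ has at most one successor on each letter. Throughout, $n=|Q|$, and $\log$ is to base $2$.

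We will describe automata with $c$ sets of states, each of which must be visited infinitely often. The usual deterministic counter, which waits for these sets in turn, converts such an automaton to an NBW with $c+1$ times as many states. It preserves the number of accepting runs on each word.

\runin{Run \DAG s}
The \emph{run \DAG} $G$ of $\A$ on $w$ has a node $\langle q,i\rangle$ on \emph{level} $i$ for every state $q$ that $\A$ can reach on $\sigma_0\cdots\sigma_{i-1}$. There is an edge from $\langle q,i\rangle$ to $\langle q',i+1\rangle$ when $q'\in\rho(q,\sigma_i)$. Nodes $\langle q,i\rangle$ with $q\in F$ are \emph{$F$-nodes}. Since all nodes are reachable from level $0$, we have $w\in L(\A)$ iff some path of $G$ has infinitely many $F$-nodes. For a set $B$ of nodes we write $B_i$ for its nodes on level $i$, and identify them with their states. Every node counts as reachable from itself.

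\runin{Ordered Partitions}
Let $b(n)$ be the number of ways to partition an $n$-element set into a sequence of nonempty sets, with $b(0)=1$. It is classical that $b(n)\sim n!/(2(\ln 2)^{n+1})$ \cite{FS09}. Hence
\[
b(n)=\Theta\Bigl(\sqrt n\,\Bigl(\frac{n}{e\ln 2}\Bigr)^{n}\Bigr),
\qquad\text{where }\frac1{e\ln 2}=0.5307\ldots
\]
Counting the partitions that begin with a singleton gives $b(n)\ge n\,b(n-1)$, and so $b(n)\ge n!\ge(n/e)^n$. For $n\ge1$, the subsets of an $n$-element set have $2b(n)$ ordered partitions in total, since appending the omitted elements as a last set is a bijection from the partitions of proper subsets to those of the whole set.

\section{Analyzing \DAG s With Cuts}\label{sec:cuts}

In this section we fix a word $w$ and an integer $m$ with $1\le m\le n$, and divide the run \DAG{} into at most $2n/m$ regions. The division depends only on $\A$, $w$, and $m$. In Section~\ref{sec:sharing} we show how an automaton can follow it.

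\subsection{Regions}

A \emph{region} from level $s$ is a set $B$ of nodes on levels $s$ and later, in which every node after level $s$ has a parent in $B$. By K\"onig's Lemma, $B$ is infinite iff $B_i\ne\emptyset$ for all $i\ge s$, iff $B$ contains an infinite path. A region is \emph{accepting} if it contains a path with infinitely many $F$-nodes. Its \emph{width} is the largest number of pairwise disjoint infinite paths in it, where paths may start on any level. Discarding finitely many initial levels of a region leaves a region and changes neither acceptance nor width. We do this without further mention. The whole of $G$ is a region from level $0$.

Let $D\subseteq B_t$. The \emph{cut} of $B$ at $D$ divides the nodes of $B$ from level $t$ on into two parts. The \emph{lower part} consists of those reachable from $D$ within $B$, and the \emph{upper part} consists of the others. A \emph{layering} of $B$ is a list $C^1,\ldots,C^k$ obtained from the list $B$ by repeatedly replacing a member with the lower and the upper part of a cut, in that order. We call its members \emph{blocks}, and consider it from a level on which all its cuts have been made.

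\begin{lemma}\label{lem:layer}
The blocks of a layering $C^1,\ldots,C^k$ of $B$ are regions, and $B$ is accepting iff some block is accepting. Further,
\begin{equation}\label{eq:layer}
C^j_{i+1}=\bigl(B_{i+1}\cap\rho(C^j_i,\sigma_i)\bigr)\setminus\bigcup_{l<j}\rho(C^l_i,\sigma_i).
\end{equation}
\end{lemma}
\begin{proof}
The lower part of a cut is a region by definition, and no edge leads from it to the upper part. A node of the upper part after the level of the cut has a parent in the region being cut, and this parent must therefore be in the upper part. So the upper part is a region too.

By induction, all blocks are regions and no edge leads from $C^l$ to $C^j$ when $l<j$. Thus a node of $B$ lies in the first block that contains one of its parents, which is \eqref{eq:layer}. Along a path in $B$ the index of the block never increases, so every infinite path in $B$ eventually stays in one block.
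\end{proof}

A node of a region $C$ is \emph{marked in $C$ since $r$} if it is reachable within $C$ from an $F$-node of $C$ on a level greater than $r$. The marked nodes $M_i$ of each level can be computed by
\begin{equation}\label{eq:mark}
M_r=\emptyset,\qquad M_{i+1}=C_{i+1}\cap\bigl(\rho(M_i,\sigma_i)\cup F\bigr).
\end{equation}
Marks certify acceptance through the following standard argument.

\begin{lemma}\label{lem:konig}
Let $t_0<t_1<\cdots$, and let $X_j\subseteq B_{t_j}$ be nonempty for every $j$. Suppose that every node of $X_{j+1}$ is reachable from $X_j$ by a path in $B$ that visits an $F$-node after level $t_j$. Then $B$ is accepting.
\end{lemma}
\begin{proof}
Choose one such path for every node of every $X_{j+1}$. The choices define an infinite forest with finite levels $X_0,X_1,\ldots$, which has an infinite branch. Concatenate the paths along this branch.
\end{proof}

\subsection{Sweeps}

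We look for a cut whose two parts both have at least $m$ nodes on every level. The search is deterministic and stores only two sets of states.

\begin{definition}\label{def:sweep}
The \emph{sweep} of a region $B$ from level $t$ maintains sets $M\subseteq R\subseteq B_i$ on each level $i\ge t$, and a mode, which is \emph{hold} or \emph{wait}. It begins in mode hold with $R=B_t$ and $M=\emptyset$, and we count this as a reset on level $t$. On reading $\sigma_i$ it first performs the \emph{update}
\[
R:=B_{i+1}\cap\rho(R,\sigma_i),\qquad\text{followed by}\qquad M:=R\cap\bigl(\rho(M,\sigma_i)\cup F\bigr).
\]
It then applies, on level $i+1$, the first of the following rules whose condition holds, if there is one.
\begin{itemize}
\item \emph{Reset}: if $|R|<m$, set $R:=B_{i+1}$ and $M:=\emptyset$, and enter mode hold.
\item \emph{Release}: if the mode is hold and $|B_{i+1}\setminus R|<m$, enter mode wait.
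\item \emph{Advance}: if the mode is wait and $|R\setminus M|<m$, set $R:=M$ and then $M:=\emptyset$, and enter mode hold.
\end{itemize}
\end{definition}

From one reset or advance to the next, $R$ traces the lower part of a cut of $B$, and $M$ traces the nodes marked in that part since the level of the cut.

\begin{example}
Let $\A$ have one letter, nonaccepting states $p_1,\ldots,p_h$, and accepting states $f_1,\ldots,f_{h-1}$, all initial. The transitions are $p_j\to p_j$ and $p_j\to f_j\to p_{j+1}$. Let $m\ge2$ and let $h$ be much larger than $m$. In the sweep of $G$, all states but $p_1$ are marked after two letters. An advance removes $p_1$ from $R$, and the next update removes $f_1$. This repeats with $p_2$ and $f_2$, and so on. After $\lceil m/2\rceil$ advances the sweep stays in mode hold forever, and $R$ traces a cut with two large parts.
\end{example}

A sweep that never comes to rest also gives useful information.

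\begin{lemma}\label{lem:sweep}
Consider a sweep of $B$.
\begin{enumerate}
\item If it resets infinitely often, then $B$ has width less than $3m$.
\item If it resets finitely often but applies rules infinitely often, then $B$ is accepting.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take a family of pairwise disjoint infinite paths in $B$, and consecutive resets on levels $r<r'$ such that all the paths have started by level $r$. Just before the reset on level $r'$, fewer than $m$ of the paths are in $R$. It remains to show that fewer than $2m$ are outside $R$ at that moment.

All the paths are in $R$ after the reset on level $r$, and a path in $R$ stays in $R$ under updates. So if there is no advance between $r$ and $r'$, no path is outside $R$. Otherwise consider the last such advance and the release that preceded it. At the release, fewer than $m$ paths were outside $R$. No rule was applied between the release and the advance, and the advance removed fewer than $m$ nodes from $R$. No path has left $R$ since, which gives the bound.

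For (2), releases and advances alternate after the last reset. Let $t_0<t_1<\cdots$ be the levels of these advances, and let $X_j$ be the value of $R$ just after the advance on level $t_j$. The set $X_j$ is nonempty, as otherwise a reset would follow. It also holds that every node of $X_{j+1}$ is marked since $t_j$ in the lower part of the cut at $X_j$. Lemma~\ref{lem:konig} applies.
\end{proof}

\subsection{Decomposing the Run \DAG}

Consider an event that may or may not occur on each level from $s$ on. If it occurs only finitely often, its \emph{settling level} from $s$ is the least $t\ge s$ such that it occurs on no level $i\ge t$.

\begin{definition}\label{def:decomp}
The \emph{decomposition} of $G$ is obtained by applying the following procedure to $G$. Given a region $B$ from level $s$:
\begin{enumerate}
\item If $|B_i|<75m$ for infinitely many $i$, then $B$ is a \emph{thin} leaf. Otherwise let $t_1$ be the settling level of this event from $s$, and start a sweep of $B$ on level $t_1$.
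\item If the sweep resets infinitely often, then $B$ is a \emph{narrow} leaf. Otherwise let $t_2$ be the settling level of the resets from $t_1$.
\item If the sweep applies rules infinitely often, then $B$ is a \emph{winning} leaf. Otherwise let $t_3$ be the settling level of rule applications from $t_2$, and cut $B$ at the set $R$ of level $t_3$.
\item If the mode on level $t_3$ is hold, apply the procedure to both parts. If it is wait, then the lower part is a \emph{quiet} leaf and the upper part is a \emph{residual} leaf.
\end{enumerate}
\end{definition}

Once a cut is made, the sweep applies no more rules. Hence on every level $i\ge t_3$ the lower part is $R$, and
\begin{equation}\label{eq:rest}
|R|\ge m,\qquad |B_i\setminus R|\ge m\ \text{ in mode hold},\qquad |R\setminus M|\ge m\ \text{ in mode wait}.
\end{equation}
In particular, $h\ge1$ cuts in mode hold produce $h+1$ disjoint regions with at least $m$ nodes on every late level. So $h+1\le n/m$, and the procedure terminates with $K\le 2n/m$ leaves. They form a layering $B^1,\ldots,B^K$ of $G$. Let $t^*$ be the greatest settling level used by the procedure, or $0$ if it used none.

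\begin{lemma}\label{lem:decomp}
The decomposition has the following properties.
\begin{enumerate}
\item We have $w\in L(\A)$ iff some leaf is accepting. Every winning leaf is accepting.
\item A thin leaf has width less than $75m$. A narrow leaf has width less than $3m$, and has at least $75m$ nodes on every level $i\ge t^*$.
\item If $K\ge2$ and no leaf is quiet, then every leaf has at least $m$ nodes on every level $i\ge t^*$.
\item On every level $i\ge t^*$, a quiet leaf has at least $m$ nodes that are not marked in it since $t^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (1) follows from Lemmas~\ref{lem:layer} and~\ref{lem:sweep}. In (2), disjoint infinite paths meet every late level in distinct nodes, which bounds the width of a thin leaf. The claims on narrow leaves follow from Lemma~\ref{lem:sweep} and the choice of $t_1$. In (3), every leaf is a part of a cut made in mode hold, so \eqref{eq:rest} applies. In (4), the last reset or advance of the sweep that created the leaf was before $t^*$. Every node marked in the leaf since $t^*$ therefore lies in the set $M$ of that sweep, and \eqref{eq:rest} applies again.
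\end{proof}

\section{Taking Turns}\label{sec:sharing}

We now build the unambiguous automaton. We first describe a test for one region that tolerates interruptions. We then choose which leaves to test, and finally combine the tests and count the states.

\subsection{Refiners}

A refiner searches a region for a block all of whose nodes become marked. It is deterministic except for one question about the future, which the automaton will answer by a guess.

\begin{definition}\label{def:refiner}
A \emph{refiner} for a region $B$, started on level $t$, maintains a layering $C^1,\ldots,C^k$ of $B$, initially with $k=1$. It is either \emph{idle} or in a \emph{round}. An idle refiner stores only the current level of each block. In a round that began on level $r$, it also stores the nodes marked in each block since $r$, and it \emph{probes} the blocks one at a time in cyclic order, beginning with $C^1$ on level $r$.

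A probe of $C^j$ on level $i$ considers the cut of $C^j$ at its marked nodes on level $i$. Let $P$ be the lower part of this cut.
\begin{itemize}
\item If both parts are infinite, the probe ends at once with a \emph{split}. The two parts replace $C^j$, and the round restarts with $r=i+1$.
\item Otherwise the refiner follows $P$, and the probe ends on the first level $i'\ge i$ on which one of the parts is empty. If $P_{i'}=\emptyset$, the probe \emph{fails}, and the next probe begins on level $i'+1$. If $P_{i'}\ne\emptyset$, the round \emph{succeeds}, and the refiner becomes idle.
\end{itemize}
An idle refiner may be told to begin a round on any level after its last success.
\end{definition}

All nodes of $P$ are marked. Thus during a round each block is divided into three classes: the unmarked nodes, the marked nodes outside $P$, and the nodes in $P$. The next lemma holds however long the refiner is left idle between rounds.

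\begin{lemma}\label{lem:refiner}
Consider a refiner for $B$ started on level $t$.
\begin{enumerate}
\item If $k\ge2$, then all blocks are infinite and $k$ is at most the width of $B$. In particular there are finitely many splits.
\item Every node outside the last block is marked in $B$ since $t$.
\item If $B$ is accepting, then every round succeeds.
\item If infinitely many rounds succeed, then $B$ is accepting.
\end{enumerate}
\end{lemma}
\begin{proof}
When $k\ge2$, every block was created by a split. So the blocks are disjoint infinite regions, and each contains an infinite path. This gives (1). The lower part of a split consists of nodes marked in a block since some $r\ge t$, and these are marked in $B$ since $t$. Claim (2) follows by induction on the number of splits.

For (3), suppose that a round never succeeds. Let $r$ be the level on which it begins or last restarts. From then on the blocks are fixed and every probe fails, so every block is probed on arbitrarily late levels. By Lemma~\ref{lem:layer}, some block $C^j$ contains a path with infinitely many $F$-nodes. From some level on, all nodes of this path are marked in $C^j$ since $r$. In a later probe of $C^j$, the lower part contains a tail of the path. That probe cannot fail, a contradiction.

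For (4), there is a block $C$ of the final layering whose probes give infinitely many successes, say on levels $t_0<t_1<\cdots$. Every $C_{t_j}$ is nonempty. All nodes of $C_{t_{j+1}}$ are marked in $C$ since the beginning of their round, which is after $t_j$. As $C$ is a region, the $F$-nodes responsible for these marks are reachable within $C$ from $C_{t_j}$. Apply Lemma~\ref{lem:konig} with $X_j=C_{t_j}$.
\end{proof}

\subsection{Patterns}

The \emph{verdict} of $w$ is the word $x\in\{0,1\}^K$ in which $x_j=1$ iff the leaf $B^j$ is accepting. By Lemma~\ref{lem:decomp}, we have $w\in L(\A)$ iff $x\ne0^K$. A \emph{pattern} is a word $p\in\{0,1,\any\}^K$. It \emph{matches} $x$ if $p_j=x_j$ whenever $p_j\ne\any$.

Selecting the first accepting leaf corresponds to the patterns $0^{j-1}1\,\any^{K-j}$. The one that ignores no leaf is $0^{K-1}1$, which asks for $K-1$ tests for rejection. We use a different family.

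\begin{lemma}\label{lem:pattern}
For every $K\ge1$ there is a set $\Pi_K$ of patterns such that no pattern matches $0^K$, every other word of $\{0,1\}^K$ is matched by exactly one pattern, and every pattern without $\any$ contains at most one $0$.
\end{lemma}
\begin{proof}
Let $\Pi_1=\{1\}$, $\Pi_2=\{\any1,\,10\}$, and
\[
\Pi_{K+2}=\{\,1\,0\,\any^K,\ \ \any\,1\,0^K\,\}\ \cup\ \{\,0\,\any\,p,\ \ 1\,1\,p\mid p\in\Pi_K\,\}.
\]
Consider a word $uy$ with $|u|=2$. If $u=10$, it is matched only by $10\,\any^K$. Let $u\ne10$. If $y=0^K$, the word is matched only by $\any\,1\,0^K$ when $u\in\{01,11\}$, and by no pattern when $u=00$. If $y\ne0^K$, let $p$ be the unique pattern of $\Pi_K$ that matches $y$. The word is matched only by $0\,\any\,p$ when $u\in\{00,01\}$, and only by $11p$ when $u=11$. Finally, a pattern of $\Pi_{K+2}$ without $\any$ has the form $11p$, so the last claim follows by induction.
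\end{proof}

For example, $\Pi_3=\{10\any,\ \any10,\ 0\any1,\ 111\}$.

\subsection{From Patterns to an Automaton}

An automaton can find a settling level by guessing it, provided that only the right guess survives. A \emph{watch} for an event, started on level $s$, is initially \emph{open}. The automaton may choose to \emph{close} it on level $t$ if $t=s$ or the event occurred on level $t-1$. From level $t$ on, the event is forbidden: the automaton has no transition that would make it occur. Thus in an infinite run a watch can close only on the settling level of its event from $s$.

The automaton $\A_U$ has two stages. In the first it finds the decomposition, and in the second it tests the leaves. After reading $i$ letters it stores only level $i$ of each set of nodes that it follows. It updates these sets by the subset construction for $G$, by \eqref{eq:layer} and \eqref{eq:mark}, and by Definition~\ref{def:sweep}. Its state also records which events have occurred on the current level.

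\begin{definition}\label{def:au}
For an NBW $\A$ and $1\le m\le n$, the automaton $\A_U$ operates as follows. Choices on level $0$ are made by the choice of an initial state.
\begin{itemize}
\item \emph{First stage.} The automaton follows the procedure of Definition~\ref{def:decomp}, using a watch for each of steps (1), (2), and (3). As long as a watch is open, its region is treated as a leaf of the corresponding type. When the watch closes, the automaton goes on to the next step on the same level.

\item \emph{Change of stage.} The automaton may enter the second stage on level $0$, or on a level on which a first-stage watch has closed. After this no first-stage watch may close. The sweeps continue, and the closed watches remain in force. If no leaf is winning, the automaton chooses a pattern $p\in\Pi_K$, where $K$ is the number of leaves. It starts a refiner for every \emph{$1$-leaf} and every \emph{$0$-leaf}, that is, for every $B^j$ with $p_j=1$ or $p_j=0$. If some leaf is winning, it chooses no pattern and starts no refiner.

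\item \emph{Second stage.} The $1$-leaves take turns in cyclic order: the first begins a round at once, and when a round succeeds, the next $1$-leaf begins one on the following level. Each $0$-leaf begins a round at once, and a new one on the level after each success. It also has a watch for the event that one of its rounds succeeds.

At the beginning of each probe the automaton guesses whether both parts are infinite, and proceeds accordingly. In a refiner with two or more blocks, it is forbidden for a block to be empty.

\item \emph{Acceptance.} A run is accepting if it enters the second stage and
\begin{itemize}
\item[(a)] the event of every first-stage watch that remains open occurs infinitely often,
\item[(b)] every probe ends, and
\item[(c)] if a pattern was chosen, then rounds of $1$-leaves succeed infinitely often and the watch of every $0$-leaf closes.
\end{itemize}
\end{itemize}
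We allow at most $2n/m$ leaves, and keep only states that occur in some accepting run.
\end{definition}

After a cut in mode hold, the closed watches of the region that was cut depend only on the sizes of its two parts, each of which is a union of leaves. We therefore discard the set $M$ of that sweep, and its set $R$ is determined by the leaves. The sweeps whose sets are still stored belong to pairwise disjoint regions. A thin leaf has no sweep.

The acceptance condition is a conjunction of $O(n/m)$ B\"uchi conditions. For (a) there is one per leaf, as a leaf has at most one open first-stage watch. For (b) there is one per leaf, stating that no probe of this leaf remains pending at the end of the current level. One more covers the second stage and (c). We thus regard $\A_U$ as an NBW.

\begin{lemma}\label{lem:runs}
If the decomposition for $w$ has a winning leaf, then $\A_U$ has exactly one accepting run on $w$. Otherwise, it has exactly as many accepting runs as there are patterns in $\Pi_K$ that match the verdict of $w$.
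\end{lemma}
\begin{proof}
We first make three claims about every accepting run on $w$.
\begin{enumerate}
\item \emph{The run computes the decomposition of $G$, and enters the second stage on level $t^*$.}\\
A first-stage watch that closes does so on its settling level. By (a), a watch stays open only if its event occurs infinitely often. By induction along Definition~\ref{def:decomp}, the run takes the same steps as the procedure. It cannot enter the second stage before $t^*$, since a watch would then still have to close, or after $t^*$, since no watch closes on such a level.

\item \emph{Every guess at a probe is correct.}\\
After a guessed split, each of the two parts is always a union of blocks, and the blocks are never empty. So both parts are infinite. After the other guess the probe ends, by (b), so one of the parts is finite. Hence the refiners behave as in Definition~\ref{def:refiner}.

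\item \emph{If the run chooses a pattern, then the pattern matches the verdict.}\\
By (c) and the cyclic order of the turns, each $1$-leaf has infinitely many successes. It is accepting by Lemma~\ref{lem:refiner}(4). The watch of a $0$-leaf closes, so one of its rounds never succeeds. It is not accepting by Lemma~\ref{lem:refiner}(3).
\end{enumerate}
Claims (1) and (2) fix all choices except the pattern and the closing of the watches of $0$-leaves, and those watches can close only on their settling levels. So there is at most one accepting run if a leaf is winning, and otherwise at most one for each matching pattern.

Conversely, let the automaton close each watch on its settling level whenever that level exists, enter the second stage on level $t^*$, and guess correctly at every probe. If no leaf is winning, let it choose any given pattern that matches the verdict. No closed watch is violated, and by Lemma~\ref{lem:refiner}(1) no forbidden empty block appears. So this is an infinite run, and it satisfies (a) and (b). If a pattern was chosen, it contains a $1$, since it does not match $0^K$. All rounds of $1$-leaves succeed by Lemma~\ref{lem:refiner}(3). Each $0$-leaf has finitely many successes by Lemma~\ref{lem:refiner}(4), so its watch closes. Thus (c) holds as well.
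\end{proof}

Lemmas~\ref{lem:decomp}(1), \ref{lem:pattern}, and~\ref{lem:runs} give the correctness of the construction.

\begin{theorem}\label{thm:correct}
For every NBW $\A$, the NBW $\A_U$ is unambiguous and $L(\A_U)=L(\A)$.
\end{theorem}

\runin{Analysis}
Assume from now on that $n/\log n\le m\le n/2$. We divide a state of $\A_U$ into its \emph{data}, namely the stored subsets of $Q$, and its \emph{control}. The control comprises the tree of first-stage cuts, the stage, the pattern, the status of the watches and refiners, the modes, the recorded events, the current turn, the indices of the probed blocks, and the acceptance counter. We also include in it the number of states and the number of blocks of each leaf on the current level. These are $O(n/m)=O(\log n)$ items of $O(\log n)$ bits each, so there are $2^{O(\log^2n)}$ controls.

Every state lies on an accepting run. By the proof of Lemma~\ref{lem:runs}, we may therefore apply Lemmas~\ref{lem:decomp} and~\ref{lem:refiner} to it.

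\begin{lemma}\label{lem:count}
The number of states of $\A_U$ with a given control is at most
\begin{enumerate}
\item $(6n/m+1)^n$, if no pattern has been chosen;
\item $2\cdot18^n\,(2/n)^{m-1}\,b(n)$, if a pattern has been chosen, and it contains $\any$ or some leaf is quiet;
\item $2^{450m+1}\,b(n)$, in all other cases.
\end{enumerate}
\end{lemma}
\begin{proof}
A sweep divides its states into three classes: those in $M$, in $R\setminus M$, and outside $R$. In case (1) there are no refiners. Each state of $\A$ is either absent from the level, or lies in one of at most $2n/m$ leaves and in one of at most three classes.

In case (2), list in order the blocks of all refiners and the leaves that have no refiner, and omit the empty sets. The result is an ordered partition of a subset of $Q$, and together with the control it determines all leaves and blocks. For the remaining data it suffices to give each state its class in a sweep and its class in a round. There are at most $9^n$ ways to do so.

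Some set of this partition has at least $m$ states. If a leaf is quiet, this set is the leaf itself or the last block of its refiner, by Lemmas~\ref{lem:decomp}(4) and~\ref{lem:refiner}(2). Otherwise the pattern contains both a $\any$ and a $1$. Then $K\ge2$, and by Lemma~\ref{lem:decomp}(3) a leaf without a refiner is such a set. We can describe the partition by naming $m$ states of this set, contracting them to one element, and giving an ordered partition of a subset of the resulting $n-m+1$ elements. So there are at most $2^n\cdot2b(n-m+1)$ partitions. Applying $b(l)\ge l\,b(l-1)$ for $l=n,\ldots,n-m+2$ gives $b(n-m+1)\le(2/n)^{m-1}b(n)$, and the bound follows.

In case (3) no leaf is winning or quiet, and so none is residual. By Lemma~\ref{lem:pattern} there is at most one $0$-leaf. Since the $1$-leaves take turns, at most two refiners are in a round. Fix the set of states of one leaf, and let $\ell$ be its size. We bound the number of possibilities for the rest of its data.
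\begin{itemize}
\item For a thin leaf with an idle refiner, the data are an ordered partition. There are at most $b(\ell)$ possibilities.
\item A thin leaf in a round has $k<75m$ blocks, each divided into three classes. The data are determined by the ordered partition into the nonempty classes and by which of the $3k$ classes are nonempty. There are at most $2^{225m}b(\ell)$ possibilities.
\item A narrow leaf has fewer than $3m$ blocks, and $\ell\ge75m>27em$. Giving each state its block, its class in the sweep, and its class in the round leaves at most $(27m)^\ell\le(\ell/e)^\ell\le b(\ell)$ possibilities.
\end{itemize}
The number of states is therefore at most $2^{450m}$ times the number of ways to choose disjoint subsets of $Q$ of the sizes given in the control, together with an ordered partition of each. Concatenating these partitions is an injection into the ordered partitions of subsets of $Q$, of which there are $2b(n)$.
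\end{proof}

\begin{theorem}\label{thm:main}
Every NBW with $n$ states has an equivalent unambiguous NBW with at most
\[
2^{O(n/\log n)}\,b(n)=2^{O(n/\log n)}\Bigl(\frac{n}{e\ln2}\Bigr)^n
\]
states. For all sufficiently large $n$, this is less than $(0.531n)^n$.
\end{theorem}
\begin{proof}
Let $n$ be large, and take $\A_U$ with $m=\lceil5n/\log n\rceil$. The first bound of Lemma~\ref{lem:count} is $(O(\log n))^n\le b(n)$. Since $(n/2)^{m-1}=2^{5n-o(n)}$ and $18<2^5$, the second bound is also at most $b(n)$. The third is $2^{O(n/\log n)}b(n)$. Multiply by the $2^{O(\log^2n)}$ controls, and apply Theorem~\ref{thm:correct}.
\end{proof}

The bound does not depend on the alphabet. Since complementation requires $\Omega((0.76n)^n)$ states \cite{Yan08} and $0.76/0.531>1.43$, the worst-case cost of complementation exceeds that of disambiguation by a factor of more than $1.43^n$ for large $n$.

\section{Variations on $\A_U$}

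We give two variations of the construction. The first restricts the nondeterminism further at no asymptotic cost. The second allows one more accepting run and saves a superexponential factor.

\begin{theorem}
The automaton of Theorem~\ref{thm:main} can be chosen to be both unambiguous and deterministic in the limit.
\end{theorem}
\begin{proof}
Once $\A_U$ has entered the second stage, its only choices are to split a block and to close the watch of a $0$-leaf. An accepting run does either only finitely often. Start one more watch on entering the second stage, for the event that one of these two actions is taken. Let the acceptance counter run, and let states be accepting, only after this watch has closed. Every accepting run extends to exactly one accepting run of the new automaton, and all its accepting runs arise in this way. After the new watch has closed, no choices remain. The number of states grows by a constant factor.
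\end{proof}

In Lemma~\ref{lem:count}, the largest contribution comes from the pattern that ignores no leaf. If two patterns may match the same verdict, we can do without it whenever $K\ge2$.

\begin{theorem}\label{thm:two}
Every NBW with $n$ states has an equivalent $2$-ambiguous NBW with $(O(n\log\log n/\log n))^n$ states.
\end{theorem}
\begin{proof}
In Definition~\ref{def:au}, replace $\Pi_K$ for $K\ge2$ by
\[
\Pi'_K=\{\,1\,\any^{K-1}\,\}\cup\{\,\any\,p\mid p\in\Pi_{K-1}\,\}.
\]
No pattern matches $0^K$, and every other verdict is matched by one or two. The only property of the patterns used in the proof of Lemma~\ref{lem:runs} is that none matches $0^K$. So the new automaton is $2$-ambiguous and accepts $L(\A)$.

Let $n$ be large and $m=\lceil n\log\log n/\log n\rceil$. Cases (1) and (2) of Lemma~\ref{lem:count} hold with the same proofs. Case (1) gives $(O(\log n))^n$ states per control. Since $(n/2)^{m-1}\ge(\log n)^n\,2^{-O(n)}$, case (2) gives $(O(n/\log n))^n$. Case (3) now arises only for $K=1$, with a single thin or narrow leaf. Its refiner has fewer than $75m$ blocks, and each state of $\A$ has at most nine combinations of classes, which gives $(O(m))^n$ states per control. The $2^{O(\log^2n)}$ controls do not affect the bound.
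\end{proof}

\section{Discussion}

We have shown that selecting one accepting run of a B\"uchi automaton costs exponentially fewer states, in the worst case, than verifying that there is none. The construction still performs tests for rejection. It arranges that they are confined to one small part of the analysis, or else are paid for by a large set of states that needs no internal order.

The improvement is asymptotic. We have not tuned the constants, and the factor $2^{O(n/\log n)}$ outweighs the gain for automata of any practical size. It would be useful to know whether it can be replaced by a polynomial.

The exact cost of disambiguation remains open, and we do not claim that the constant $1/(e\ln2)$ is optimal. Theorem~\ref{thm:two} shows where our construction is expensive: without the pattern that ignores no leaf, the bound falls below $(cn)^n$ for every $c>0$. A different choice of disjoint patterns cannot remove that case, because a pattern with a $\any$ matches an even number of verdicts, while $2^K-1$ is odd. A further improvement along these lines would need a cheaper unambiguous test that several regions are all accepting.

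\end{document}
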